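# Friedman–Sheard truth and classical realisability without transfinite induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Leigh proved that the Friedman–Sheard theory of truth $\mathsf{FS}$ is relatively truth definable in their realisability theory $\mathsf{FSR}^\emptyset$ extended by transfinite induction below $\varphi20$. We remove the transfinite induction, and also the conecessitation rule. This requires a new translation: we prove that theirs does not suffice. We show that the theory $\mathsf{FSR}^{++}$ with unrestricted reflection is consistent, is strictly stronger than $\mathsf{FSR}^\emptyset+\mathsf{TI}(<\varphi20)$, and exactly axiomatises the formalised revision semantics. Finally, we give a self-realisable system defined without the recursion theorem. This answers all three questions posed by Hayashi and Leigh.

## 1. Introduction

Hayashi and Leigh [HL] introduced $\mathsf{FSR}$, a type-free theory of Krivine's classical realisability modelled on the truth theory $\mathsf{FS}=\mathsf{GCT}+\mathrm{NEC}+\mathrm{CONEC}$ of [FS, Ha]. The extension $\mathsf{FSR}^\emptyset$ asserts that the pole is empty. Definitions are recalled in Section 2.

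Write $\mathsf S\preceq\mathsf S'$ if $\mathsf S$ is *relatively truth definable* in $\mathsf S'$ [Fu]. This means that the non-arithmetical predicates of $\mathsf S$ can be replaced by formulas so that every theorem of $\mathsf S$ becomes a theorem of $\mathsf S'$. Let $\mathsf{TI}$ denote transfinite induction below $\varphi20$ for all formulas of the language.

### Previous results

The main results of [HL] are as follows. Our $\tau$ and $\sigma$ are their translations $\mathcal T_{\mathsf{FS}}$ and $\mathcal T_\emptyset$.

* **(HL1)** Every theorem of $\mathsf{FSR}^\emptyset$ is realisable in $\mathsf{FSR}$.
* **(HL2)** $\mathsf{FS}\preceq\mathsf{FSR}^\emptyset+\mathsf{TI}$ via $\tau$, and $\mathsf{FSR}^\emptyset+\mathsf{TI}\preceq\mathsf{FS}$ via $\sigma$.
* **(HL3)** These theories have the same arithmetical theorems as $\mathsf{FSR}^+$, the extension of $\mathsf{FSR}$ by a reflection rule for *arithmetical* sentences.

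Without $\mathsf{TI}$ they obtain only $\mathsf{GCT}+\mathrm{NEC}\preceq\mathsf{FSR}^\emptyset$. Transfinite induction enters through a result of Pertun Broberg, quoted in [HL], that $\mathsf{FS}=\mathsf{GCT}+\mathrm{NEC}+\mathsf{TI}$. The companion paper [HL′] concerns typed and ramified theories, and I know of no stronger results on the type-free ones.

Three questions are left open in [HL].

1. Is $\mathsf{FSR}^{++}$, which has the reflection rule for all sentences, consistent? Does it have the same theorems as $\mathsf{FSR}^\emptyset$?
2. Is $\mathsf{FS}\preceq\mathsf{FSR}^\emptyset$? Is $\mathsf{FS}$ realisable in $\mathsf{FSR}$?
3. Can explicit realisability be defined without the recursion theorem so that the corresponding system is still self-realisable?

### New results

Let $\mathsf R=\mathsf{GCR}^\emptyset+\mathrm{NECR}$. This is $\mathsf{FSR}^\emptyset$ without its conecessitation rule.

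**Theorem A.** We have
$$\mathsf{FS}\ \preceq\ \mathsf{GCT}+\mathrm{NEC}\ \preceq\ \mathsf R\ \subseteq\ \mathsf{FSR}^\emptyset\ \subseteq\ \mathsf{FSR}^{++}\ \preceq\ \mathsf{FS}.$$
Thus all these theories are mutually relatively truth definable. Under the resulting translation, every theorem of $\mathsf{FS}$ is realisable in $\mathsf{FSR}$.

**Theorem B.** For every sentence $A$ of the language of $\mathsf{FSR}$, the following are equivalent.

1. $\mathsf{FSR}^{++}\vdash A$.
2. $\mathsf{FS}\vdash\sigma A$.
3. There is $n\ge1$ such that, in every model of $\mathsf{ACA}_0^+$, the $n$-th revision $\Gamma^nY$ of every structure $Y$ with empty pole satisfies $A$.

In particular, $\mathsf{FSR}^{++}$ is consistent and has the same arithmetical theorems as $\mathsf{FS}$.

**Theorem C.** We have $\mathsf{FSR}^\emptyset\subsetneq\mathsf{FSR}^\emptyset+\mathsf{TI}\subsetneq\mathsf{FSR}^{++}$. More precisely:

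* (a) An atomic sentence is provable in $\mathsf{FSR}^{++}$ but not in $\mathsf{FSR}^\emptyset+\mathsf{TI}$.
* (b) There is a theorem $B$ of $\mathsf{FS}$ such that $\tau B$ is neither provable in $\mathsf{FSR}^\emptyset$ nor realisable in $\mathsf{FSR}$.

**Theorem D.** There is a definition of explicit realisability, not using the recursion theorem, whose Friedman–Sheard system $\mathsf{FSR}_1$ realises every theorem of $\mathsf{FSR}_1^\emptyset$. Moreover, $\mathsf{FSR}_1$ is conservative over $\mathsf{PA}$, and $\mathsf{FS}\preceq\mathsf{FSR}_1^\emptyset\preceq\mathsf{FS}$.

The idea behind Theorem A is to use $\omega$-inconsistency. A model of $\mathsf{GCT}+\mathrm{NEC}$ contains a descending hierarchy of truth predicates of *definable nonstandard* length. The midpoint of this hierarchy has infinitely many levels on both sides, and therefore satisfies $\mathsf{FS}$.

## 2. The theories

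The language $\mathcal L$ has symbols for all primitive recursive functions and the logical symbols $\to,\forall,=$. The sentence $\bot$ is $0=1$. Tuples are iterated pairs, with projections $(\cdot)_0,(\cdot)_1$. The language $\mathcal L_T$ adds a unary predicate $T$. The language $\mathcal L_R$ adds a unary predicate $x\in\mathbb P$ for the pole, and binary predicates $xFy$ (refutation) and $xTy$ (realisation).

All theories contain $\mathsf{PA}$ with induction for their whole language. The rules of a theory apply to all its theorems. We often identify sentences with their codes. We write $\Box A$ for $T\ulcorner A\urcorner$ in $\mathcal L_T$, and for $0\,T\ulcorner A\urcorner$ in $\mathcal L_R$.

**Truth.** The finitely many *truth axioms* of $\mathsf{GCT}$ say that $T$ evaluates closed equations correctly, commutes with $\to$ and $\forall$ on all $\mathcal L_T$-sentences, and is *regular*. Regularity means invariance under replacing a closed term by one of the same value. It is stated as a lemma in [HL]; we include it among the axioms. The rule NEC infers $\Box A$ from a sentence $A$, and CONEC is its converse.

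**Realisability.** The axioms of $\mathsf{GCR}$ say that $F$ is regular in its sentence argument, that $e\cdot m\simeq n\in\mathbb P$ implies $\langle e,m\rangle\in\mathbb P$, and that the following hold for all codes of $\mathcal L_R$-sentences:
$$
\begin{aligned}
a\,T\,A&\leftrightarrow\forall b\,(b\,F\,A\to\langle a,b\rangle\in\mathbb P),\\
a\,F\ulcorner\dot x=\dot y\urcorner&\leftrightarrow(x=y\to a\in\mathbb P),\\
a\,F\ulcorner\dot x\in\mathbb P\urcorner&\leftrightarrow(x\in\mathbb P\to a\in\mathbb P),\\
a\,F\,(A\to B)&\leftrightarrow (a)_0\,T\,A\wedge(a)_1\,F\,B,\\
a\,F\,(\forall xA)&\leftrightarrow(a)_1\,F\ulcorner A((\dot a)_0)\urcorner .
\end{aligned}
$$
A superscript $\emptyset$ adds the axiom $\mathbb P=\emptyset$.

The *explicit* refutation and realisation formulas are defined by
$$
\begin{aligned}
s\in|A|&:=\forall b\,(b\in\|A\|\to\langle s,b\rangle\in\mathbb P),\\
s\in\|C\|&:=(C\to s\in\mathbb P)\quad\text{for $C$ an equation or a pole atom},\\
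s\in\|A\to B\|&:=(s)_0\in|A|\wedge(s)_1\in\|B\|,\\
s\in\|\forall xA\|&:=(s)_1\in\|A((s)_0)\|.
\end{aligned}
$$
It remains to choose formulas for $s\in\|tFu\|$ and $s\in\|tTu\|$. We call such a choice a *clause*. A clause $c$ determines $\|\cdot\|_c$, $|\cdot|_c$ and primitive recursive functions
$$\mathsf f_c(x,A)=\ulcorner\dot x\in\|A\|_c\urcorner,\qquad \mathsf r_c(x,A)=\ulcorner\dot x\in|A|_c\urcorner .$$

The *naive clause* $0$ puts $s\in\|C\|_0:=(C\to s\in\mathbb P)$ for all atoms $C$. The clause of [HL], for which we omit the subscript, is
$$s\in\|tFu\|:=s\,F\,\mathsf f(t,u),\qquad s\in\|tTu\|:=s\,F\,\mathsf r(t,u).$$
It refers to its own functions $\mathsf f,\mathsf r$, and so uses the recursion theorem.

For closed terms $s$ and $\mathcal L_R$-sentences $A$, consider the rules
$$
\frac{s\in|A|}{s\,T\ulcorner A\urcorner}\ (\mathrm{NECR}),\qquad
\frac{s\,T\ulcorner A\urcorner}{s\in|A|}\ (\mathrm{CONECR}),\qquad
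\frac{s\,T\ulcorner A\urcorner}{A}\ (\text{reflection}).
$$
The theory $\mathsf{FSR}$ is $\mathsf{GCR}$ with the first two rules, and $\mathsf{FSR}^{++}$ has all three. A sentence $A$ is *realisable in* a theory if that theory proves $s\in|A|$ for some closed $s$. By (HL1), $\mathbb P=\emptyset$ is realisable in $\mathsf{FSR}$. Hence $\mathsf{FSR}^\emptyset\subseteq\mathsf{FSR}^{++}$.

**Translations.** The translations $\tau:\mathcal L_T\to\mathcal L_R$ and $\sigma:\mathcal L_R\to\mathcal L_T$ fix equations and commute with $\to$ and $\forall$. On the other atoms they are
$$\tau:\ T(t)\mapsto 0\,T\,\tau(t),$$
$$\sigma:\ s\in\mathbb P\mapsto\bot,\qquad sFt\mapsto T(\sigma(\mathsf f(s,t))),\qquad sTt\mapsto T(\sigma(\mathsf r(s,t))).$$
On the right, $\tau$ and $\sigma$ are function symbols for the arithmetised translations.

As usual, $\mathsf{PA}$ verifies the recursive definitions of these coding functions. Their values on non-sentences are not specified in [HL]; we take them to be $\ulcorner\bot\urcorner$.

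## 3. Truth classes and revision

A *universe* is a model $M$ of $\mathsf{PA}$ together with a family of relations that satisfies induction and is closed under first-order definability with parameters. In other words, it is a model of $\mathsf{ACA}_0$. A *structure* is an expansion of $M$ to $\mathcal L_T$ or $\mathcal L_R$ by relations of the universe. Any model with full induction is a structure in the universe of its definable relations.

We identify $\mathcal L_T$-structures with subsets of $M$. **All $\mathcal L_R$-structures have empty pole.** The structures induced by the translations are written $Y^\tau$ and $U^\sigma$. Thus $Y^\tau\models B$ iff $Y\models\tau B$, and similarly for $\sigma$.

A *truth class* for $Y$ is a set of $M$-sentences, belonging to the universe, that evaluates atoms according to $Y$ and commutes with $\to$ and $\forall$. The following standard facts are proved by induction inside the universe.

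* **(J1)** $Y$ has at most one truth class, denoted $JY$. It is regular, is invariant under renaming bound variables, and agrees with satisfaction on standard formulas. We also write $Y\models A$ for $A\in JY$.
* **(J2)** If $JY$ exists and $Z$ is definable in $Y$, then $JZ$ exists and is definable from $JY$. It consists of the sentences whose translations lie in $JY$.
* **(J3)** $JY$ contains all $M$-instances of the axioms of $\mathsf{PA}$ in the language of $Y$, is closed under $M$-provability, and omits $\bot$.

A universe is *closed* if every structure has a truth class. The closed universes are the models of $\mathsf{ACA}_0^+$.

Let $\mathsf Q$ be $\mathsf{GCT}$ or $\mathsf{GCR}^\emptyset$. For $K\models\mathsf Q$, let $\operatorname{tr}K$ be the set of $M$-sentences $A$ such that $T(A)$, respectively $0\,T\,A$, holds in $K$. Let ${\downarrow}K$ be the structure whose atomic diagram is read off from $\operatorname{tr}K$. In the language $\mathcal L_T$ this is
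$${\downarrow}U=\{x:d(x)\in U\},\qquad\text{where } d(x)=\ulcorner T(\dot x)\urcorner,$$
and we use this definition for arbitrary sets $U$.

**Lemma 1.** If $K\models\mathsf Q$, then $\operatorname{tr}K=J{\downarrow}K$. In particular, $K\models\Box A$ iff ${\downarrow}K\models A$. Conversely, if a set $U$ has a truth class, then $JU\models\mathsf{GCT}$ and ${\downarrow}JU=U$.

*Proof.* For $\mathsf{GCT}$ this restates the axioms. In a model of $\mathsf{GCR}^\emptyset$, the formula $a\,T\,A$ says that $A$ has no refuter, whatever $a$ is. Now $A\to B$ has a refuter iff $A$ has none and $B$ has one, and $\forall xA$ has a refuter iff some numerical instance has one. Atoms are handled by regularity and the atomic axioms. ∎

Let $c$ be a clause and $Y$ an $\mathcal L_R$-structure. Define $Y^{(c)}$ by letting an $F$- or $T$-atom $C$ hold iff $Y\models\neg\exists b\,(b\in\|C\|_c)$. Then $Y^{(0)}=Y$. For the clause of [HL] we write $Y^*$, and $Y^{*j}$ for the $j$-th iterate. Putting $N(Y)=\{y:Y\models\neg\exists b\ bFy\}$, we have
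$$Y^*\models aFy\iff\mathsf f(a,y)\in N(Y),\qquad Y^*\models aTy\iff\mathsf r(a,y)\in N(Y).\tag{1}$$

If $JY$ exists, the *revision* $\Gamma_cY$ interprets $F$ by $\mathsf f_c^{-1}(JY)$ and $T$ by $\mathsf r_c^{-1}(JY)$. Thus
$$\Gamma_cY\models s\,T\ulcorner A\urcorner\iff Y\models s\in|A|_c.\tag{2}$$
The operator $\Gamma$ is the revision operator of [HL] for the empty pole.

**Lemma 2.**

* (a) $Y\models s\in|A|_c$ iff $Y^{(c)}\models A$. This holds for standard $A$, and for all $M$-sentences if $JY$ exists.
* (b) If $JY$ exists, then $\Gamma_cY\models\mathsf{GCR}^\emptyset$ and $\operatorname{tr}\Gamma_cY=J(Y^{(c)})$. Hence ${\downarrow}\Gamma_cY=Y^{(c)}$.

*Proof.* (a) The formula $s\in|A|_c$ says that $\|A\|_c$ is empty. As in Lemma 1, this property commutes with $\to$ and $\forall$. On atoms it is truth in $Y^{(c)}$. Induct on $A$.

(b) By (J1), the truth value of $s\in\|A(t)\|_c$ depends only on the values of the closed terms $s,t$. So $F$ is regular in $\Gamma_cY$. The five displayed axioms of $\mathsf{GCR}$ then hold by the definitions of $|\cdot|_c$ and $\|\cdot\|_c$. The closure condition on the pole is vacuous. The last assertions follow from (a). ∎

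**Lemma 3.**

* (a) If $K\models\mathsf{GCR}^\emptyset$, then $K^*=\Gamma{\downarrow}K$ and $K^\tau=J(({\downarrow}K)^\tau)$.
* (b) If $U\models\mathsf{GCT}$, then $U^\sigma=\Gamma(({\downarrow}U)^\sigma)$.
* (c) If $JY$ exists, then $(\Gamma Y)^*=\Gamma(Y^*)$ and $(\Gamma_0Y)^*=\Gamma Y$.

*Proof.* (a) On sentences, $N(K)$ agrees with $\operatorname{tr}K=J{\downarrow}K$. So (1) gives the first equation. The second follows from $K^\tau=\tau^{-1}(J{\downarrow}K)$ and (J2).

(b) Likewise $\sigma^{-1}(U)=\sigma^{-1}(J{\downarrow}U)=J(({\downarrow}U)^\sigma)$. Take preimages under $\mathsf f$ and $\mathsf r$.

(c) Apply (a) to $\Gamma Y$ and to $\Gamma_0Y$, using ${\downarrow}\Gamma Y=Y^*$ and ${\downarrow}\Gamma_0Y=Y$. ∎

The next lemma is proved in [HL] for $\mathsf{FSR}^\emptyset$. We check that CONECR is not needed.

**Lemma 4.** If $\mathsf R\vdash A$, then $\mathsf R\vdash\Box A$. Consequently $\mathsf{GCT}+\mathrm{NEC}\preceq\mathsf R$ via $\tau$.

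*Proof.* We show by induction on derivations that every theorem $A$ of $\mathsf R$ holds in $K^*$ for all $K\models\mathsf R$. By Lemma 2(a), this assertion means $\mathsf R\vdash0\in|A|$, and NECR then gives $\mathsf R\vdash\Box A$.

The axioms hold in $K^*=\Gamma{\downarrow}K$ by Lemma 2(b). Suppose $s\,T\ulcorner C\urcorner$ is inferred from $s\in|C|$. The induction hypothesis gives $\mathsf R\vdash\Box(s\in|C|)$, so ${\downarrow}K\models s\in|C|$. By (2), $K^*\models s\,T\ulcorner C\urcorner$.

For the consequence, $K^\tau\models\mathsf{GCT}$ by Lemmas 3(a) and 1. Also $\tau(\Box B)$ is equivalent to $\Box\tau B$, so NEC is preserved. ∎

## 4. Chains and the midpoint definition

A *$\mathsf Q$-chain* is a sequence $(K_i)$ of models of $\mathsf Q$ over the same $M$, indexed by an interval of integers, such that ${\downarrow}K_{i+1}=K_i$. It is *two-sided* if the interval is $\mathbb Z$.

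The relations definable in some member of a two-sided chain form a closed universe. Indeed, both $K_i$ and $JK_i$ are definable in $K_{i+1}$, and (J2) applies.

The next two lemmas are a model-theoretic form of the known connection between $\mathsf{FS}$ and finitely iterated truth [FS, Ha].

**Lemma 5.** If $A$ has an $\mathsf{FS}$-derivation with at most $n$ applications of NEC and CONEC, then $U_0\models A$ for every $\mathsf{GCT}$-chain $(U_i)_{|i|\le n}$.

*Proof.* We have $U_{i+1}\models\Box C$ iff $U_i\models C$. By induction, a line derived using $k$ applications holds in $U_i$ whenever $|i|\le n-k$. ∎

**Lemma 6.** Let $(\mathsf Q,\mathsf S)$ be $(\mathsf{GCT},\mathsf{FS})$ or $(\mathsf{GCR}^\emptyset,\mathsf{FSR}^{++})$. If $K_0\models A$ for every two-sided $\mathsf Q$-chain, then $\mathsf S\vdash A$.

*Proof.* Chains are first-order axiomatisable, using one copy of the predicates for each index. By compactness there is $n$ such that $K_0\models A$ for every chain $(K_i)_{|i|\le n}$.

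The theory $\mathsf S$ has a subtheory containing $\mathsf Q$ and closed under passing from $C$ to $\Box C$, namely $\mathsf{GCT}+\mathrm{NEC}$ or $\mathsf R$. The models of this subtheory are closed under ${\downarrow}$. So every $K\models\mathsf S$ yields a chain $({\downarrow}^{n-i}K)_{|i|\le n}$. It follows that ${\downarrow}^nK\models A$, that is, $K\models\Box^nA$.

Hence $\mathsf S\vdash\Box^nA$. Now apply CONEC, respectively reflection, $n$ times. ∎

**Proposition 7.** $\mathsf{FS}\preceq\mathsf{GCT}+\mathrm{NEC}$.

*Proof.* By McGee's theorem [Mc], also recalled in [HL], there is a formula $w(z)$ such that $\mathsf{GCT}+\mathrm{NEC}$ proves $\exists z\,\neg w(z)$ and proves $w(\bar j)$ for each $j\in\mathbb N$.

Let $U\models\mathsf{GCT}+\mathrm{NEC}$. The iteration $(z,x)\mapsto d^z(x)$ is primitive recursive, so the sets
$$U[z]=\{x:d^z(x)\in U\}\qquad(z\in M)$$
are uniformly definable in $U$. They satisfy induction, and ${\downarrow}(U[z])=U[z+1]$.

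Let $\gamma(z)$ be the formula saying that $U[z]$ satisfies the finitely many truth axioms. By NEC and Lemma 1, $\gamma(j)$ holds for every standard $j$. Let $\nu$ be the least $z$ such that $\neg(\gamma(z)\wedge w(z))$. It exists by induction, is definable without parameters, and is nonstandard. Put
$$\theta(x):\equiv T\bigl(d^{\lfloor\nu/2\rfloor}(x)\bigr).$$

For every $i\in\mathbb Z$ we have $0\le\lfloor\nu/2\rfloor-i<\nu$. Therefore the sets $U_i=U[\lfloor\nu/2\rfloor-i]$ form a two-sided $\mathsf{GCT}$-chain. Its member $U_0$ is defined by $\theta$ and satisfies $\mathsf{FS}$ by Lemma 5. The formula $\theta$ does not depend on $U$, so the completeness theorem gives the result. ∎

## 5. Proofs of Theorems A and B

Call $A$ *valid at stage $n\ge1$* if $\Gamma^nY\models A$ for every $\mathcal L_R$-structure $Y$ in every closed universe. Replacing $Y$ by $\Gamma Y$ shows that validity at one stage implies validity at all later stages.

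### Proof of Theorem B

**1 ⇒ 3.** Induct on derivations. The axioms are valid at stage 1 by Lemma 2(b). For logical inferences, pass to a common stage. By (2), $s\in|A|$ is valid at stage $n$ iff $s\,T\ulcorner A\urcorner$ is valid at stage $n+1$. This handles NECR and CONECR.

For reflection, suppose $s\,T\ulcorner A\urcorner$ is valid at stage $n+1$. Then $s\in|A|$ is valid at stage $n$. By Lemmas 2(a) and 3(c), every structure $X$ in a closed universe satisfies
$$\Gamma^n(X^*)=(\Gamma^nX)^*\models A.$$
Given $Y$, take $X=\Gamma_0Y$. Then $X^*=\Gamma Y$, so $\Gamma^{n+1}Y\models A$.

**3 ⇒ 1.** Let $A$ be valid at stage $n$, and let $(K_i)$ be a two-sided $\mathsf{GCR}^\emptyset$-chain. Work in its closed universe. By Lemma 3, $K_i^*=\Gamma K_{i-1}$, and $*$ commutes with $\Gamma$. Hence
$$K_0^{*n}=\Gamma^nK_{-n}\models A.$$
Put $A_0=A$ and $A_{j+1}=(0\in|A_j|)$. By Lemma 2(a), $K_0\models A_n$. Lemma 6 gives $\mathsf{FSR}^{++}\vdash A_n$. Finally, NECR followed by reflection leads from $A_{j+1}$ to $A_j$.

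**3 ⇒ 2.** Let $A$ be valid at stage $n$. For any two-sided $\mathsf{GCT}$-chain $(U_i)$, Lemma 3(b) gives $U_0^\sigma=\Gamma^n(U_{-n}^\sigma)\models A$. So $U_0\models\sigma A$, and Lemma 6 applies.

**2 ⇒ 3.** Suppose $\sigma A$ has an $\mathsf{FS}$-derivation with at most $n$ applications of NEC and CONEC. Let $Y$ lie in a closed universe, and put $U=\{\sigma C:C\in JY\}$.

Two sentences with the same $\sigma$-image differ only by exchanging pole atoms and occurrences of $\bot$. They therefore have the same truth value in $Y$. Hence $\sigma^{-1}(U)=JY$, and so $U^\sigma=\Gamma Y$. By Lemmas 1 and 3(b),
$$(J^mU)^\sigma=\Gamma^{m+1}Y\qquad(m\ge0).$$
Lemma 5, applied to the chain $JU,\dots,J^{2n+1}U$, gives $J^{n+1}U\models\sigma A$. Thus $\Gamma^{n+2}Y\models A$.

Consistency follows from condition 3 in the standard universe $(\mathbb N,\mathcal P(\mathbb N))$. The assertion about arithmetical theorems follows because $\sigma$ fixes $\mathcal L$-sentences. ∎

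### Proof of Theorem A

Combine Proposition 7, Lemma 4 and Theorem B. The definition of $\mathsf{FS}$-truth in $\mathsf R$ is the $\tau$-translation of $\theta$. The translated theorems of $\mathsf{FS}$ are theorems of $\mathsf{FSR}^\emptyset$, so they are realisable in $\mathsf{FSR}$ by (HL1). ∎

*Remark.* Neither NECR nor the axiom $\mathbb P=\emptyset$ can be dropped, even if CONECR is retained. All theorems of $\mathsf{GCR}^\emptyset+\mathrm{CONECR}$ are valid at stage 1, so that theory has a standard model. So does $\mathsf{FSR}$, by interpreting $\mathbb P,F,T$ as full relations. A theory with a standard model cannot truth-define the $\omega$-inconsistent theory $\mathsf{FS}$.

## 6. Proof of Theorem C

The inclusion $\mathsf{FSR}^\emptyset+\mathsf{TI}\subseteq\mathsf{FSR}^{++}$ follows from (HL2) and Theorem B. Part (a) shows that it is strict. Part (b), together with (HL2), shows that $\mathsf{FSR}^\emptyset\subsetneq\mathsf{FSR}^\emptyset+\mathsf{TI}$.

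### Part (a)

Let $E$ be the sentence
$$0\,F\,\ulcorner\,0\,F\ulcorner0=0\urcorner\,\urcorner .$$
We have $\Gamma^2Y\models E$ iff $\Gamma Y\models0\,F\ulcorner0=0\to0\in\mathbb P\urcorner$. The latter sentence is a theorem of $\mathsf{GCR}^\emptyset$. So $E$ is valid at stage 2, and $\mathsf{FSR}^{++}\vdash E$.

Take $K\models\mathsf{FSR}^{++}$. Define a clause $c$ by
$$s\in\|C\|_c:=(s\ne0\wedge\neg C)\qquad\text{for $F$- and $T$-atoms }C,$$
and put $K'=\Gamma_c{\downarrow}K$. Then $K'\models\mathsf{GCR}^\emptyset+\neg E$. Since $K'$ is definable in $K$, it satisfies $\mathsf{TI}$.

Moreover ${\downarrow}K'=({\downarrow}K)^{(c)}={\downarrow}K$, and hence $(K')^*=K^*$ by Lemma 3(a). So $K$ and $K'$ agree on all sentences of the forms $s\,T\ulcorner A\urcorner$ and $s\in|A|$.

In any derivation in $\mathsf{FSR}^\emptyset+\mathsf{TI}$, every conclusion of NECR or CONECR is true in $K$, and therefore in $K'$. Thus $K'$ satisfies all of $\mathsf{FSR}^\emptyset+\mathsf{TI}$, and this theory does not prove $E$. ∎

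### Part (b): two lemmas

We shall build long sequences of revisions using only a limited number of truth classes over a given set. The first lemma shows that revising $Y$ requires only the truth class of $Y^*$. The second encodes a set so that it survives a prescribed number of applications of $*$ and then disappears.

**Lemma 8.** Suppose $J(Y^*)$ exists. There is a structure $\Delta Y\models\mathsf{GCR}^\emptyset$, definable from $Y$ and $J(Y^*)$, with ${\downarrow}\Delta Y=Y^*$. If $JY$ exists, then $\Delta Y=\Gamma Y$.

*Proof.* Let $a\,T\,A$ hold iff $A\in J(Y^*)$. For atomic $A$, let $a\,F\,A$ hold iff $Y\models a\in\|A\|$, evaluated at the values of the terms of $A$. For compound sentences put
$$
\begin{aligned}
a\,F\,(A\to B)&\iff A\in J(Y^*)\text{ and }(a)_1\,F\,B,\\
a\,F\,(\forall xA)&\iff(a)_1\,F\,A\bigl(\overline{(a)_0}\bigr).
\end{aligned}
$$
Both relations are empty on non-sentences.

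Each step makes just one recursive call, whose arguments are primitive recursive in the current ones. So the whole sequence of calls is primitive recursive in the input, and $F$ is first-order definable from $Y$ and $J(Y^*)$.

By induction on sentences, $F$ is regular, and $A$ has a refuter iff $A\notin J(Y^*)$. For atoms, the latter assertion is the definition of $Y^*$. It follows that $\Delta Y\models\mathsf{GCR}^\emptyset$ and $\operatorname{tr}\Delta Y=J(Y^*)$. If $JY$ exists, then $\Gamma Y$ obeys the same recursion by Lemma 2, so the two structures coincide. ∎

Whenever $\Delta Y$ exists, Lemma 3(a) gives $(\Delta Y)^*=\Gamma(Y^*)=\Delta(Y^*)$ and $(\Delta Y)^\tau=J((Y^*)^\tau)$. By induction, whenever $\Delta^iY$ exists,
$$(\Delta^iY)^*=\Delta^i(Y^*),\qquad(\Delta^iY)^\tau=J^i\bigl((Y^{*i})^\tau\bigr).\tag{3}$$

**Lemma 9.** Fix $\ell\ge1$. From any set $U$ one can uniformly define an $\mathcal L_R$-structure $X$ such that

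* (i) ${\downarrow}\bigl((X^{*\ell})^\tau\bigr)=U$;
* (ii) $X^{*(\ell+1)}$ is definable in $M$ alone.

*Proof.* Say that a sentence has *type $(j,m)$* if it contains an $F$- or $T$-atom, and the second argument of every such atom is syntactically of the form
$$g_1(s_1,g_2(s_2,\dots g_j(s_j,\tau(\bar m))\dots)),$$
where each $g_i$ is one of the function symbols $\mathsf f,\mathsf r$. A sentence has at most one type. The definitions of $\tau$ and $\|\cdot\|$ give three facts.

* The sentence coded by $\tau(d(m))$ is $0\,T\,\tau(\bar m)$. It has type $(0,m)$.
* If $y$ has type $(j,m)$, then $\mathsf f(a,y)$ and $\mathsf r(a,y)$ have type $(j+1,m)$.
* Suppose a sentence results from any number by $\ell+1$ successive applications of maps $\mathsf f(a,\cdot)$ or $\mathsf r(a,\cdot)$. Then the second argument of each of its $F$- or $T$-atoms begins with at least $\ell+1$ nested symbols $\mathsf f,\mathsf r$. So it has no type of the form $(\ell,m)$.

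Let $U_j$ be $U$ for odd $j$, and $M\setminus U$ for even $j$. Let $D$ be the set of sentences of type $(\ell,m)$ with $m\in U_\ell$. In $X$, let $T$ be empty and let $bFy$ hold iff $y\notin D$. Then $N(X)=D$.

By (1), for every structure $Y$,
$$y\in N(Y^*)\iff\forall b\ \ \mathsf f(b,y)\notin N(Y).\tag{4}$$
Induction on $j<\ell$ now shows that a sentence of type $(\ell-j,m)$ lies in $N(X^{*j})$ iff $m\in U_{\ell-j}$. Since $\mathsf r(0,\tau(d(m)))$ has type $(1,m)$, we obtain
$$d(m)\in(X^{*\ell})^\tau\iff\mathsf r(0,\tau(d(m)))\in N(X^{*(\ell-1)})\iff m\in U.$$
This is (i).

By (1) and (4), the definition of $X^{*(\ell+1)}$ consults $N(X)$ only at sentences covered by the third fact. None of them belongs to $D$. This proves (ii). ∎

### Part (b): the unprovable sentence

The argument is in the spirit of the Kreisel–Lévy unboundedness theorem [KL]. For an $\mathcal L_T$-sentence $\psi$, put
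$$\mathsf H_\psi=\mathsf{GCT}+\Box(\text{the truth axioms})+\Box\Box\psi .$$
Let $B$ be the sentence
$$\forall\psi\in\mathrm{Sent}_{\mathcal L_T}\ \bigl(T(\psi)\to\mathrm{Con}(\mathsf H_\psi)\bigr).$$

First, $\mathsf{FS}\vdash B$. Let $(U_i)$ be a two-sided $\mathsf{GCT}$-chain, and let $\psi\in U_0$ be an $M$-sentence. All axioms of $\mathsf H_\psi$ belong to $JU_1=\operatorname{tr}U_2$. So $M\models\mathrm{Con}(\mathsf H_\psi)$ by (J3). Hence $U_0\models B$, and Lemma 6 applies.

We show that $\mathsf{FSR}^\emptyset\nvdash0\in|\tau B|$. This implies that $\tau B$ is not realisable in $\mathsf{FSR}$, and then (HL1) implies that it is not provable in $\mathsf{FSR}^\emptyset$.

Suppose there is a derivation of $0\in|\tau B|$ with fewer than $n$ applications of NECR and CONECR. Put $\ell=n+1$. For a set $U$, take $X$ from Lemma 9 and write $W(U)=(X^{*\ell})^\tau$, so that ${\downarrow}W(U)=U$.

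Let $\psi$ express the following property of a set $Z$:
$$\text{for }U={\downarrow}^nZ,\qquad U=J^{2n}\emptyset\quad\text{and}\quad Z=J^{n-1}W(U).$$
This is a first-order property, because each intermediate truth class must be one of the definable sets ${\downarrow}^jZ$.

Over the standard model, put $U=J^{2n}\emptyset$ and $Z=J^{n-1}W(U)$. Then $Z\models\psi$ and $J^2Z\models\mathsf H_\psi$. So $\mathsf H_\psi$ is consistent.

Now let $V$ be *any* model of $\mathsf H_\psi$, and work in the universe of its definable relations. The set $Z={\downarrow}{\downarrow}V$ satisfies $\psi$. Let $U$, $X$ and $W=W(U)$ be the corresponding objects.

Both $V$ and ${\downarrow}V$ satisfy $\mathsf{GCT}$. So $JZ=\operatorname{tr}{\downarrow}V$ exists and is definable in ${\downarrow}V$, which itself has a truth class. By (J2), $J^2Z=J^\ell W$ exists. Since $U={\downarrow}W$, repeated use of (J2) shows that $J^\ell U$ exists.

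**Claim.** For $i\le2n$ and $j\le\ell$, the structure $\Delta^i(X^{*j})$ exists and is definable from $J^{\ell-j}U$.

We induct on $i$. The case $i=0$ holds because $X$ is definable from $U$. Let $i<2n$ and $Y=\Delta^i(X^{*j})$. By (3), $Y^*=\Delta^i(X^{*(j+1)})$.

* If $j<\ell$, then $Y^*$ is definable from $J^{\ell-j-1}U$ by the induction hypothesis. So $J(Y^*)$ exists and is definable from $J^{\ell-j}U$.
* If $j=\ell$, then $Y^*=\Gamma^i(X^{*(\ell+1)})$ is definable from $J^i\emptyset$, by Lemma 9(ii) and (J2). So $J(Y^*)$ exists and is definable from $J^{i+1}\emptyset$, hence from $U=J^{2n}\emptyset$.

In both cases Lemma 8 completes the induction step. This proves the claim.

The structures $K_i=\Delta^iX$, for $1\le i\le2n$, are therefore models of $\mathsf{GCR}^\emptyset$ with ${\downarrow}K_{i+1}=K_i^*$. By Lemmas 1 and 2(a),
$$K_{i+1}\models s\,T\ulcorner A\urcorner\iff K_i\models s\in|A|.$$
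As in Lemma 5, a line derived using $k$ applications of the two rules holds in $K_i$ whenever $k<i\le2n-k$. Hence $K_n\models0\in|\tau B|$, that is, $(K_n^*)^\tau\models B$. By (3),
$$(K_n^*)^\tau=(\Delta^n(X^*))^\tau=J^n\bigl((X^{*(n+1)})^\tau\bigr)=J^nW=JZ.$$
Since $\psi\in JZ$, the sentence $B$ gives $M\models\mathrm{Con}(\mathsf H_\psi)$.

The model $V$ was arbitrary, so the consistent theory $\mathsf H_\psi$ proves its own consistency. This contradicts Gödel's second incompleteness theorem. ∎

## 7. Proof of Theorem D

The naive clause $0$ mentions no coding function, so $\mathsf f_0$ and $\mathsf r_0$ are defined by ordinary recursion on formulas. Define clause $1$ by
$$s\in\|tFu\|_1:=s\,F\,\mathsf f_0(t,u),\qquad s\in\|tTu\|_1:=s\,F\,\mathsf r_0(t,u).$$
Let $\mathsf{FSR}_1$ be $\mathsf{GCR}$ with NECR and CONECR formulated for $|\cdot|_1$. This two-step definition does not use the recursion theorem.

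We need Krivine's adequacy lemma [Kr], in the number form of [HL, HL′]. We recall its proof to show that it is independent of the clause.

**Lemma 10.** Fix any refutation formulas for the atoms other than equations and pole atoms. The sentences realisable in a theory extending $\mathsf{GCR}$ are closed under classical consequence. They include:

* the axioms of $\mathsf{PA}$ with full induction, and $\mathbb P=\emptyset$;
* the universal closure of $e\to(A\to B)$, whenever $e$ is an equation and $\mathsf{GCR}$ proves $e\to\|B\|\subseteq\|A\|$.

*Proof.* Let $\lambda u.t$ be an index of $u\mapsto t$, primitive recursive in the parameters. By closure of the pole, it realises $A$ whenever $t\in\mathbb P$ for all $u\in\|A\|$.

The elimination rules for $\to$ and $\forall$ are realised by $a\bullet b=\lambda u.\langle a,b,u\rangle$. For the introduction rules, $\lambda u.\langle g((u)_0),(u)_1\rangle$ realises $A\to B$ if the term $g$ maps $|A|$ into $|B|$. It realises $\forall xA$ if $g(x)\in|A(x)|$ for all $x$. Peirce's law is realised by
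$$\lambda u.\langle(u)_0,\ \lambda v.\langle(v)_0,(u)_1\rangle,\ (u)_1\rangle .$$
A realiser of $\bot$ realises everything, and $\lambda u.u$ realises true equations.

For induction, given realisers $a,b$ of the base and the step, put $g(0)=a$ and $g(x+1)=(b\bullet x)\bullet g(x)$. Induction in $\mathsf{GCR}$ gives $g(x)\in|A(x)|$. Since $x\in\|x\in\mathbb P\|$ always holds, $\lambda u.\langle((u)_1)_0,(u)_0\rangle$ realises $\forall x(x\in\mathbb P\to\bot)$.

For the last item, use $\lambda u.\langle(u)_0,((u)_1)_0,((u)_1)_1\rangle$. Let $u$ refute $e\to(A\to B)$, so that $(u)_0\in|e|$. It suffices that $\langle((u)_1)_0,((u)_1)_1\rangle\in\|e\|$. This is automatic if $e$ is false. If $e$ is true, the pair consists of a realiser and a refuter of $A$, so it lies in $\mathbb P=\|e\|$. This item also covers the remaining equality and successor axioms. ∎

**Step 1: realising a truth predicate.** Add a unary predicate $S$ to $\mathcal L\cup\{\mathbb P\}$, with $s\in\|S(u)\|:=sFu$. Let $\mathsf C$ be the theory consisting of $\mathsf{PA}$ in this language, $\mathbb P=\emptyset$, and the following axioms, quantified over codes of $\mathcal L_R$-sentences:
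$$
\begin{gathered}
S\ulcorner\dot x=\dot y\urcorner\leftrightarrow x=y,\qquad S\ulcorner\dot x\in\mathbb P\urcorner\leftrightarrow x\in\mathbb P,\\
S(A\to B)\leftrightarrow(S(A)\to S(B)),\qquad S(\forall xA)\leftrightarrow\forall x\,S\ulcorner A(\dot x)\urcorner,\\
S(A(s))\leftrightarrow S(A(t))\quad\text{if $s,t$ have the same value.}
\end{gathered}
$$
Each side condition can be written as an equation; in the last axiom, quantify universally over a computation witnessing equality of values. Under the side condition, the axioms of $\mathsf{GCR}$ imply that the two sides of the biconditional have the same refuters. By Lemma 10, every theorem of $\mathsf C$ is realisable in $\mathsf{GCR}$.

**Step 2: realising the axioms.** For an $\mathcal L_R$-formula $A$, obtain $A^S$ by replacing $tFu$ with $S(\mathsf f_0(t,u))$ and $tTu$ with $S(\mathsf r_0(t,u))$. Then $s\in|A^S|$ is the formula $s\in|A|_1$.

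In a model of $\mathsf C$, the sentences in $S$ form the truth class $JY$ of a structure $Y$. The translation $A\mapsto A^S$ defines the structure $K=\Gamma_0Y$. By Lemma 2, $K\models\mathsf{GCR}^\emptyset$ and $\operatorname{tr}K=JY$.

The relations of $K^{(1)}$ are $\mathsf f_0^{-1}(\operatorname{tr}K)$ and $\mathsf r_0^{-1}(\operatorname{tr}K)$. Hence $K^{(1)}=K=K^{(0)}$, and by Lemma 2(a) the structure $K$ satisfies every sentence
$$s\in|A|_0\leftrightarrow s\in|A|_1.\tag{5}$$

From now on, "realisable" refers to clause 1. By Step 1 and the completeness theorem, all theorems of $\mathsf{GCR}^\emptyset$ and all sentences (5) are realisable in $\mathsf{GCR}$.

**Step 3: the rules.** For closed terms $q,s$, the axiom for $T$ and regularity give
$$\mathsf{GCR}\vdash\ q\in|\,s\,T\ulcorner A\urcorner\,|_1\ \leftrightarrow\ q\,T\ulcorner s\in|A|_0\urcorner .$$
By the two rules of $\mathsf{FSR}_1$, the sentence $s\,T\ulcorner A\urcorner$ is therefore realisable in $\mathsf{FSR}_1$ iff $s\in|A|_0$ is. By (5), this holds iff $s\in|A|_1$ is realisable.

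So the sentences realisable in $\mathsf{FSR}_1$ are closed under both rules. With Step 2 and Lemma 10, they include every theorem of $\mathsf{FSR}_1^\emptyset$.

**Step 4: strength.** As in [HL], interpreting $\mathbb P,F,T$ as full relations validates $\mathsf{GCR}$ and every possible conclusion of the two rules. Hence $\mathsf{FSR}_1$ is conservative over $\mathsf{PA}$.

By Step 3 and NECR, $\mathsf{FSR}_1^\emptyset$ proves $\Box A$ whenever it proves $A$. The last paragraph of the proof of Lemma 4, together with Proposition 7, gives $\mathsf{FS}\preceq\mathsf{FSR}_1^\emptyset$.

Conversely, define $\sigma_1$ like $\sigma$, using $\mathsf f_1,\mathsf r_1$. For a two-sided $\mathsf{GCT}$-chain $(U_i)$, the proof of Lemma 3(b) gives $U_{i+1}^{\sigma_1}=\Gamma_1(U_i^{\sigma_1})$. By Lemma 2(b), (2) and induction on derivations, all these structures satisfy $\mathsf{FSR}_1^\emptyset$. Lemma 6 now gives $\mathsf{FSR}_1^\emptyset\preceq\mathsf{FS}$. ∎

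## References

* **[FS]** H. Friedman and M. Sheard, An axiomatic approach to self-referential truth, *Ann. Pure Appl. Logic* 33 (1987), 1–21.
* **[Fu]** K. Fujimoto, Relative truth definability of axiomatic truth theories, *Bull. Symbolic Logic* 16 (2010), 305–344.
* **[Ha]** V. Halbach, A system of complete and consistent truth, *Notre Dame J. Formal Logic* 35 (1994), 311–327.
* **[HL]** D. Hayashi and G. E. Leigh, A Friedman–Sheard-style theory for classical realisability, arXiv:2503.22319 (2025).
* **[HL′]** D. Hayashi and G. E. Leigh, Tarskian theories of Krivine's classical realisability, arXiv:2504.04094 (2025).
* **[KL]** G. Kreisel and A. Lévy, Reflection principles and their use for establishing the complexity of axiomatic systems, *Z. Math. Logik Grundlagen Math.* 14 (1968), 97–142.
* **[Kr]** J.-L. Krivine, Realizability in classical logic, *Panoramas et Synthèses* 27 (2009), 197–229.
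* **[Mc]** V. McGee, How truthlike can a predicate be? A negative result, *J. Philos. Logic* 14 (1985), 399–410.
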